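\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SJR}{\le_{\mathrm{SJT}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\lwtt}{\le_{\mathrm{wtt}}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\leb}{\lambda}
\newcommand{\RA}{\texorpdfstring{$\Rightarrow$}{=>}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{SJT reducibility via narrow trees}
\author{Claude}
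\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Nies and Turetsky characterised SJT reducibility by benign cost
functions on the jump-traceable sets, and by computations from five classes
of random oracles on the $K$-trivial sets. We give a simpler proof of both
theorems, passing through one condition on c.e.\ trees of small width. A
domination argument replaces the adaptive box-promotion construction, and a
single Solovay test settles the case of the fragments of Chaitin's~$\Omega$.
As a by-product, the sets SJT-below a jump-traceable set are closed under
join.
\end{abstract}

\maketitle

\section{Introduction}

A set of natural numbers may be close to computable because it is a weak
oracle, because many oracles compute it, or because it has an approximation
that changes little. These are the three lowness paradigms of~\cite{GHN}.
Strong jump traceability can be described in each of the three ways.
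Greenberg, Nies and Turetsky~\cite{GNT} showed that, on the $K$-trivial sets,
the same is true of the associated weak reducibility. The purpose of this
paper is to obtain their characterisations by short and direct arguments.

\subsection{Tracing the jump}
Let $J^X(\seq{e,x})=\Phi_e^X(x)$, and let $X'$ be the domain of~$J^X$.
\emph{Order functions} are computable, nondecreasing, unbounded and positive.
A \emph{$B$-c.e.\ trace} for a partial function~$\psi$ is a uniformly
$B$-c.e.\ sequence $\seq{U_x}$ of finite sets with $\psi(x)\in U_x$ whenever
$\psi(x)$ is defined. It is \emph{$h$-bounded} if $|U_x|\le h(x)$ for all~$x$.

\begin{definition}[see {\cite[Section~8.4]{Nies:book}}]
A set $A$ is \emph{jump-traceable} if $J^A$ has an $h$-bounded c.e.\ trace
for some order function~$h$. We write $A\SJR B$ if $J^A$ has an $h$-bounded
$B$-c.e.\ trace for every order function~$h$.
\end{definition}

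Both conditions pass from $J^A$ to every $A$-partial computable
function~$\Phi_e^A$. For the second, use the order function
$y\mapsto h(\min\{x:\seq{e,x}\ge y\})$.

The sets $A\SJR\emptyset$ are the strongly jump-traceable sets of Figueira,
Nies and Stephan~\cite{FNS}. Greenberg and Nies~\cite{GN} characterised the
c.e.\ ones by benign cost functions, and Greenberg, Hirschfeldt and
Nies~\cite{GHN} by computability from superlow or superhigh Martin-L\"of
(ML) random sets. Diamondstone, Greenberg and Turetsky~\cite{DGT} extended the
cost function characterisation to all sets, by developing the box-promotion
method of~\cite{CDG}. Greenberg, Miller, Nies and Turetsky~\cite{GMNT} added a
characterisation by fragments of~$\Omega$.

\subsection{The two characterisations}
We prove the following results, which are Theorems~1.4 and~1.5 of~\cite{GNT}.
Cost functions and weak Demuth randomness are defined in
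Sections~\ref{sec:cost} and~\ref{sec:random}.

\begin{theorem}\label{thm:cost}
For jump-traceable sets $A$ and $B$, the following are equivalent:
\begin{itemize}
\item[(a)] $A\SJR B$;
\item[(b)] $A\models_B\cost$ for all benign cost functions~$\cost$.
\end{itemize}
\end{theorem}

A function $f$ is \emph{$\omega$-c.a.}\ if it has a computable approximation
$f_s(n)$ whose number of changes is computably bounded in~$n$. This is the
same as $f\lwtt\emptyset'$. We call $Y$ \emph{superlow} if $Y'\ltt\emptyset'$,
and \emph{superhigh} if $\emptyset''\ltt Y'$. For an infinite set~$R$, the
subsequence of $X$ with positions in~$R$ is denoted by~$X_R$. Throughout,
$\Omega$ is an arbitrary left-c.e.\ ML-random real.

\begin{theorem}\label{thm:random}
Let $A$ and $B$ be $K$-trivial, and let $\mathcal C$ be one of these classes:
\begin{itemize}
\item[(1)] the sets that are not weakly Demuth random;
\item[(2)] the superhigh sets;
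\item[(3)] the $\omega$-c.a.\ sets;
\item[(4)] the superlow sets;
\item[(5)] the sets $\Omega_R$ for infinite computable~$R$.
\end{itemize}
The following are equivalent:
\begin{itemize}
\item[(a)] $A\SJR B$;
\item[(b)] $A\leT B\oplus Y$ for all ML-random $Y\in\mathcal C$.
\end{itemize}
\end{theorem}

Apart from textbook material on ML-tests and Solovay tests, the proofs use
only two standard facts. Neither is needed for Theorem~\ref{thm:cost}.
\begin{itemize}
\item[(F1)] The $K$-trivial sets are closed under join~\cite{DHNS}. Each
$K$-trivial set~$D$ is jump-traceable, superlow, and low for ML-randomness,
meaning that every ML-random set is ML-random relative to~$D$~\cite{Nies:AM}.
\item[(F2)] $\emptyset'\lwtt\Omega$; see \cite{CN} and
\cite[Section~3.2]{Nies:book}.
\end{itemize}

\subsection{Avoiding the difficulties of partial relativisation}
The proof in~\cite{GNT} has two hard parts, and we replace both.

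The first is (a)$\Rightarrow$(b) of Theorem~\ref{thm:cost}. In~\cite{GNT}, two
functionals are built together using the recursion theorem. The construction
watches traces for both, and promotes a length from one level of testing to
the next whenever a conflict appears. Our argument is not adaptive. We fix in
advance one $\omega$-c.a.\ function~$f$ that grows fast compared with~$J^B$.
One application of $A\SJR B$ gives trees $T_n$ with few branching nodes such
that $A\rest f(n)\in T_n$. As these nodes are few and $B$ enumerates them, the
growth of~$f$ forces all branching in $T_{n+1}$ to lie below~$f(n)$, for
large~$n$. So there is nothing to promote. This also simplifies the case
$B=\emptyset$ from~\cite{DGT}.

The second is (b)$\Rightarrow$(a) of Theorem~\ref{thm:random} for class~(5).
In~\cite{GNT} it requires partial relativisations of the ravenous sets
construction of~\cite{GMNT} and of the golden run, together with results on
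Lebesgue density and the non-cupping theorem of Day and Miller~\cite{DM}. That
route gives sharp information about each individual~$\Omega_R$, which the
theorem does not need. We observe that each Demuth test is passed by
some~$\Omega_R$ (Lemma~\ref{lem:omega}). An argument of
Nies~\cite{Nies:below} then handles the five classes at once. By allowing the
components of a test to use the oracle $A\oplus B$, we also do without the
lowness theorems for bounded limit recursiveness and for Demuth tests that are
invoked in~\cite{GNT}.

The other steps adapt known arguments, which are credited where they occur. We
prove them in full, including the facts on superlow and superhigh random sets
that \cite{GNT} quotes from~\cite{KN,Nies:below}.

\section{Narrow trees and benign cost functions}\label{sec:cost}

\begin{definition}[\cite{Nies:book,GN,GNT}]
A \emph{cost function} is a computable function $\cost(x,s)$ with nonnegative
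rational values, nonincreasing in~$x$ and nondecreasing in~$s$, such that
$\sup_s\cost(x,s)$ is finite and tends to~$0$ as $x\to\infty$. It is
\emph{benign} if there is a bound, computable from a rational $\varepsilon>0$,
on the lengths of the sequences $x_1<s_1\le x_2<s_2\le\cdots$ with
$\cost(x_i,s_i)\ge\varepsilon$ for all~$i$.

Given an approximation $\seq{A_s}$, let $x_s$ be the least number on which
$A_s$ and $A_{s+1}$ differ. Its \emph{total cost} is $\sum_s\cost(x_s,s)$,
summed over those $s$ for which $x_s$ exists. We write $A\models_B\cost$ if
some $B$-computable approximation of~$A$ has finite total cost.
\end{definition}

A \emph{tree} is a set of binary strings closed under prefixes. Its
\emph{width} is the supremum of the sizes of its antichains. A node $\sigma$
is \emph{branching} if both $\sigma0$ and $\sigma1$ are in the tree. A finite
nonempty tree has one more leaf than it has branching nodes. Hence a tree of
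width at most~$2^n$ has fewer than $2^n$ branching nodes.

\begin{definition}
A set $A$ is \emph{narrow over $B$} if for every $\omega$-c.a.\ function~$f$
there are uniformly $B$-c.e.\ trees $T_n$ of width at most~$2^n$ such that
$A\rest f(n)\in T_n$ for all~$n$.
\end{definition}

\begin{remark}\label{rem:slack}
It is enough to obtain, for every~$f$, trees of width at most~$4^n$ with
$A\rest f(n)\in T_n$ for almost all~$n$. Indeed, take such trees for
$n\mapsto\max\{f(2n),f(2n+1)\}$, list each of them twice, and replace the
finitely many that fail by the set of prefixes of the required string.
\end{remark}

We will show that each condition in Theorem~\ref{thm:cost} is equivalent to
narrowness. Jump traceability enters only through the next lemma. Its second
conclusion is a form of the jump domination studied in~\cite{FHMNN}.

\begin{lemma}\label{lem:dom}
Let $X$ be jump-traceable, let $\psi$ be $X$-partial computable, and let $g$
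be computable. There are uniformly c.e.\ sets $S_n$ of computably bounded
size, and an $\omega$-c.a.\ function~$f$, such that $\psi(n,i)\in S_n$ and
$\psi(n,i)<f(n)$ whenever $i<g(n)$ and $\psi(n,i)$ is defined.
\end{lemma}

\begin{proof}
Take a computably bounded c.e.\ trace $\seq{U_{n,i}}$ for~$\psi$. Let
$S_n=\bigcup_{i<g(n)}U_{n,i}$ and $f(n)=1+\max(S_n\cup\{0\})$.
\end{proof}

\subsection{Proof of (b)\RA(a) of Theorem~\ref{thm:cost}}\label{ss:easy}
This is the easier direction, and our argument is a variant of the one
in~\cite{GNT}. In the manner of~\cite{GN}, we attach a cost function to an
approximation $\seq{p_s}$ witnessing that a function $p$ is $\omega$-c.a. Let
$r(x,s)$ be the least $n$ such that either $n=x$, or $p_t(n)\ne p_{t+1}(n)$
for some $t\in[x,s)$. Put
\[
  \cost_p(x,s)=2^{-r(x,s)}.
\]
The function $r$ is nondecreasing in~$x$ and nonincreasing in~$s$. If
$\cost_p(x,s)\ge2^{-n}$, then either $x\le n$, or the approximation of one of
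$p(0),\dots,p(n)$ changes at some $t\in[x,s)$. The number of such changes is
computably bounded in~$n$. Thus $\cost_p$ is a benign cost function.

\begin{proposition}\label{prop:cost-narrow}
If $A\models_B\cost$ for all benign~$\cost$, then $A$ is narrow over~$B$.
\end{proposition}

\begin{proof}
Let $f$ be $\omega$-c.a. We may assume $f_s(n)\le s$, replacing larger values
by~$0$. Take a $B$-computable approximation $\seq{A_s}$ of~$A$ of finite total
$\cost_f$-cost. By making an initial part of it constant, we arrange that the
cost is less than~$1$. Let $T_n$ consist of the prefixes of the strings
$A_s\rest f_s(n)$, $s\in\NN$. Then $A\rest f(n)\in T_n$.

If $x<f_s(n)$, then $x<s$ and $f_x(n)\ne f_s(n)$, so $\cost_f(x,t)\ge2^{-n}$
for all $t\ge s$. An antichain of size~$k$ in~$T_n$ gives stages
$s_1<\dots<s_k$ such that the strings $A_{s_i}\rest f_{s_i}(n)$ are pairwise
incomparable. For each $i<k$ there is then some $t\in[s_i,s_{i+1})$ with
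$x_t<f_{s_i}(n)$. So $(k-1)2^{-n}<1$, that is, $k\le2^n$.
\end{proof}

\begin{proposition}\label{prop:narrow-sjt}
If $A$ is jump-traceable and narrow over~$B$, then $A\SJR B$.
\end{proposition}

\begin{proof}
Let $h$ be an order function. By Lemma~\ref{lem:dom}, there is an
$\omega$-c.a.\ function~$f$ such that $f(n)$ exceeds the use of each
convergent computation $J^A(x)$ with $h(x)<2^{n+1}$. Take trees $T_n$ for~$f$.
When $2^n\le h(x)<2^{n+1}$, let $U_x$ be the set of values $J^\sigma(x)$ for
$\sigma\in T_n$. This is a $B$-c.e.\ trace for~$J^A$. Distinct values come from
incomparable strings, so $|U_x|\le2^n\le h(x)$.
\end{proof}

\subsection{Proof of (a)\RA(b) of Theorem~\ref{thm:cost}}
We first produce the trees. Testing every subset of a list of candidate
strings is the hypercube idea of~\cite{DGT,GNT}. Here the list does not depend
on the outcome of the tests.

\begin{proposition}\label{prop:sjt-narrow}
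If $A$ is jump-traceable and $A\SJR B$, then $A$ is narrow over~$B$.
\end{proposition}

\begin{proof}
Let $f$ be $\omega$-c.a. Apply Lemma~\ref{lem:dom} to $\psi(n,i)=A\rest\ell$,
where $\ell$ is the $i$th value taken by the approximation of~$f(n)$. We get
uniformly c.e.\ sets of strings $S_n\ni A\rest f(n)$ and a computable function
$g$ with $|S_n|\le g(n)$. List $S_n$ in order of enumeration as
$\sigma_{n,0},\sigma_{n,1},\dots$

For $F\subseteq\{0,\dots,g(n)-1\}$, let $\theta(n,F)$ be the least $j\in F$
with $\sigma_{n,j}\prec A$, if there is one. The function $\theta$ is
$A$-partial computable. If we number the pairs $(n,F)$ in order of
increasing~$n$, then $(n,F)\mapsto2^n$ is an order function. So $\theta$ has a
$B$-c.e.\ trace with $|U_{n,F}|\le2^n$.

Call $\sigma_{n,i}$ \emph{confirmed} if for every $F\ni i$ there is some
$j\in F\cap U_{n,F}$ such that $\sigma_{n,j}$ is defined and comparable
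with~$\sigma_{n,i}$. This is a $B$-c.e.\ condition. Let $T_n$ consist of the
prefixes of the confirmed strings~$\sigma_{n,i}$. The string $A\rest f(n)$ is
confirmed, as we can take $j=\theta(n,F)$. If $F$ indexes pairwise
incomparable confirmed strings, then for $i\in F$ the only possible witness is
$j=i$. Hence $F\subseteq U_{n,F}$, and $T_n$ has width at most~$2^n$.
\end{proof}

The next proposition takes the place of box promotion.

\begin{proposition}\label{prop:narrow-cost}
If $B$ is jump-traceable and $A$ is narrow over~$B$, then $A\models_B\cost$
for all benign~$\cost$.
\end{proposition}

\begin{proof}
There is an $\omega$-c.a.\ function~$f$ such that, for all~$n$,
\begin{itemize}
\item[(i)] $\cost(f(n),s)\le4^{-n}$ for all~$s$;
\item[(ii)] $\Phi_e^B(n,i)<f(n)$ whenever $e\le n$, $i<2^{n+1}$ and
$\Phi_e^B(n,i)$ is defined.
\end{itemize}
For (i), start with the guess $x=0$, and move it to~$s$ whenever we find
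$s>x$ with $\cost(x,s)\ge4^{-n}$. Benignity bounds the number of moves. For
(ii), use Lemma~\ref{lem:dom}. Both properties persist when $f$ is increased.
So we can have them together, and we may also assume that $f(n)\ge n$ and that
$f_s(n)$ is nondecreasing in~$s$.

Take trees $T_n$ for~$f$, enumerated by~$B$ as increasing unions of finite
trees~$T_{n,s}$. Fix $e$ such that $\Phi_e^B(n,i)$ is the length of the $i$th
branching node to appear in~$T_{n+1}$. There are fewer than $2^{n+1}$ of these
nodes, so (ii) gives:
\begin{equation}\tag{$*$}\label{eq:key}
\text{for $n\ge e$, every branching node of $T_{n+1}$ is shorter than $f(n)$.}
\end{equation}

Using $B$, we define stages $s_0<s_1<\cdots$ and finite sets~$A_k$. At
step~$k$, search for a stage $s=s_k$ beyond the earlier ones, and a finite set
$A_k$ extending the fixed string $A\rest f(e)$, such that for all
$n\in[e,e+k]$:
\begin{enumerate}
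\item $A_k\rest f_s(n)\in T_{n,s}$;
\item every branching node of $T_{n+1,s}$ is shorter than $f_s(n)$;
\item $\cost(f_s(n),k)\le4^{-n}$.
\end{enumerate}
The search halts, since by (i) and~\eqref{eq:key} a long initial segment
of~$A$ works with every large~$s$.

\smallskip
\emph{The sets $A_k$ converge to~$A$.} Fix $m\ge e$, and let $k\ge m$ be so
large that $f_{s_k}(n)=f(n)$ for all $n\le m$. The sets $A_k$ and $A$ agree
below~$f(e)$. If they agree below $f(n)$, where $e\le n<m$, then they agree
below $f(n+1)$. Otherwise, by~(1), their longest common prefix would be a
branching node of~$T_{n+1}$ contradicting~\eqref{eq:key}. So they agree below
$f(m)\ge m$.

\smallskip
\emph{The total cost is finite.} Suppose that $A_k$ and $A_{k+1}$ first differ
at~$x$. Then $x\ge f(e)\ge f_{s_k}(e)$. Assign to~$k$ the greatest
$n\in[e,e+k]$ with $f_{s_k}(n)\le x$. By~(3), $\cost(x,k)\le4^{-n}$. If
$n<e+k$, then
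\[
  f_{s_k}(n)\le x<f_{s_k}(n+1)\le f_{s_{k+1}}(n+1).
\]
In this case $A_k\rest x$ is branching in $T_{n+1,s_{k+1}}$ by~(1), and is not
branching in $T_{n+1,s_k}$ by~(2). So every $k$ to which $n$ is assigned,
other than $k=n-e$, accounts for a new branching node of~$T_{n+1}$. Hence $n$
is assigned at most $2^{n+1}$ times, and the total cost is at most
$\sum_n2^{n+1}4^{-n}=4$.
\end{proof}

Propositions~\ref{prop:cost-narrow}--\ref{prop:narrow-cost} together prove
Theorem~\ref{thm:cost}.

\section{Computations from random oracles}\label{sec:random}

Let $\leb$ be the uniform measure on~$2^\NN$, and let $W_i^D$ be the $i$th
$\Sigma^0_1(D)$ class. For such a class~$W$, given by an index, $W[s]$ is the
clopen set enumerated by stage~$s$, with $W[0]=\emptyset$. The
\emph{truncation} $W^{(n)}$ is the union of those $W[s]$ that have measure at
most~$2^{-n}$. Thus $\leb W^{(n)}\le2^{-n}$, and $W^{(n)}=W$ if
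$\leb W\le2^{-n}$. We write $Z'_s$ for the set of $i$ such that $J^Z(i)$ halts
within $s$ steps.

A \emph{Solovay test} relative to~$D$ is a sequence of uniformly
$\Sigma^0_1(D)$ classes with summable measures. A set that is ML-random
relative to~$D$ lies in only finitely many of its components.

\begin{definition}
A \emph{$D$-test} is a sequence $G_n=W^D_{p(n)}$, where $p$ is $\omega$-c.a.\
and $\leb G_n\le2^{-n}$. A set \emph{passes} it if it lies in only finitely
many~$G_n$. The $\emptyset$-tests are called \emph{Demuth tests}. A set is
\emph{weakly Demuth random} if it is outside $\bigcap_nG_n$ for every Demuth
test~$\seq{G_n}$.
\end{definition}

The function $p$ is not relativised, so $D$-tests are a special case of the
partially relativised Demuth tests of~\cite{BDGNT}. The following folklore
observation saves us from counting changes of approximations.

\begin{lemma}\label{lem:queries}
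Suppose that a procedure with oracle~$D$ computes $q(n)$ when it may also ask,
one after another, a computably bounded number of $\Sigma^0_1(D)$ questions.
If $D=\emptyset$, then $q$ is $\omega$-c.a. If $D$ is superlow and $q$ is
computably bounded, then $q\ltt\emptyset'$.
\end{lemma}

\begin{proof}
For each of the boundedly many possible strings $a$ of answers, ask in advance
whether the procedure, given the answers~$a$, next poses a question whose true
answer is yes. These are $\Sigma^0_1(D)$ questions with computable indices.
For $D=\emptyset$ they show that $q\lwtt\emptyset'$. If $q$ is computably
bounded, ask also, for each $a$ and each possible value~$v$, whether the
answers $a$ lead to the output~$v$. This shows that $q\ltt D'$.
\end{proof}

\subsection{Proof of (a)\RA(b) of Theorem~\ref{thm:random}}
We first check that class~(1) contains the others. Superlow sets and the sets
$\Omega_R$ are $\omega$-c.a., and if $Y$ is $\omega$-c.a.\ then the cylinders
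$[Y\rest n]$ form a Demuth test. It remains to consider the superhigh sets.

\begin{lemma}[Ku\v cera and Nies {\cite[Cor.~3.6]{KN}}]
No superhigh set is weakly Demuth random.
\end{lemma}

\begin{proof}
Let $Y$ be superhigh. There is a truth-table functional~$\Gamma$ such that
$\Gamma^{Y'}(e,n)=\Phi_e^{\emptyset'}(n)$ whenever the latter is defined and
less than~$2^{n+1}$.

Given $e$ and~$n$, compute a bound $u$ on the use of $\Gamma(e,n)$. Consider
the left-c.e.\ real $\sum_{i<u}\leb\{Z:i\in Z'\}\le u$. Ask which multiples of
$2^{-n-1}$ below~$u$ it exceeds, and wait for a stage~$s$ at which
$\sum_{i<u}\leb\{Z:i\in Z'_s\}$ exceeds them too. Then the $\Sigma^0_1$ class
$E=\{Z:Z'\rest u\ne Z'_s\rest u\}$ has measure at most~$2^{-n-1}$. The clopen
sets $C_v=\{Z:\Gamma^{Z'_s}(e,n)=v\}$ are disjoint, so we can find
$v=v(e,n)<2^{n+1}$ with $\leb C_v\le2^{-n-1}$. The class $G_{e,n}=E\cup C_v$
contains every $Z$ with $\Gamma^{Z'}(e,n)=v(e,n)$.

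By Lemma~\ref{lem:queries}, $\seq{G_{e,n}}_{n\in\NN}$ is a Demuth test for
each~$e$. As $v\leT\emptyset'$, the recursion theorem gives an $e$ with
$\Phi_e^{\emptyset'}(n)=v(e,n)$ for all~$n$. Then $Y\in\bigcap_nG_{e,n}$.
\end{proof}

By (F1) and Theorem~\ref{thm:cost}, the implication now reduces to the
following version of an argument of Hirschfeldt and Miller; see
\cite[5.3.15]{Nies:book} and \cite[Section~3.1]{GNT}.

\begin{proposition}
Let $B$ be low for ML-randomness, and suppose that $A\models_B\cost$ for all
benign~$\cost$. If $Y$ is ML-random and not weakly Demuth random, then
$A\leT B\oplus Y$.
\end{proposition}

\begin{proof}
Let $\seq{W_{p(n)}}$ be a Demuth test with $Y$ in every component. Take $r$
and $\cost_p$ as in Section~\ref{ss:easy}, and let
\[
  V_{x,s}=\bigcup\big\{W_{p_x(n)}^{(n)}[s]\,:\,n\in\NN,\
  r(x,s)-1\le n\le x\big\}.
\]
These clopen sets increase with~$s$, and $\leb V_{x,s}\le4\cost_p(x,s)$. Fix
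$m>0$ such that $p_t(0)=p(0)$ for all $t\ge m$. For $x\ge m$, the number
$n=\lim_sr(x,s)-1$ is nonnegative and satisfies $p_x(n)=p(n)$. So
$Y\in V_{x,s}$ for all large~$s$.

Let $\seq{A_s}$ witness $A\models_B\cost_p$. The sets $V_{x_s,s}$, taken to be
empty when $x_s$ does not exist, form a Solovay test relative to~$B$. So there
is a $t_0$ such that $x_s\ge m$ and $Y\notin V_{x_s,s}$ whenever $s\ge t_0$ and
$x_s$ exists. Given~$x$, use $Y$ to find $t\ge t_0$ such that $Y\in V_{y,t}$
for all $y\in[m,x]$. No $s\ge t$ can have $x_s\le x$. Hence $A(x)=A_t(x)$,
which $B$ computes.
\end{proof}

\subsection{Proof of (b)\RA(a) of Theorem~\ref{thm:random}}
We show that if $D$ is $K$-trivial, then every $D$-test is passed by some
ML-random member of each of the five classes. The first lemma covers
class~(5), and therefore also classes (1) and~(3). The idea is that $\Omega$
finds the index of~$G_n$ from a computably bounded number of its bits, and a
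sparse set~$R$ retains few of those bits.

\begin{lemma}\label{lem:omega}
Let $D$ be low for ML-randomness, and let $\seq{G_n}$ be a $D$-test. For some
infinite computable set~$R$, the ML-random set $\Omega_R$ passes~$\seq{G_n}$.
\end{lemma}

\begin{proof}
Write $G_n=W^D_{p(n)}$ with $p$ $\omega$-c.a. By (F2), there are a
functional~$\Gamma$ and a strictly increasing computable function~$u$ with
$p(n)=\Gamma^{\Omega\rest u(n)}(n)$. Let $R=\{u(2k):k\in\NN\}$. The map
$X\mapsto X_R$ is computable and preserves measure, so $\Omega_R$ is
ML-random. Define uniformly $\Sigma^0_1(D)$ classes
\[
  H_n=\big\{X\,:\,\Gamma^{X\rest u(n)}(n)\text{ halts with some value $i$,
  and }X_R\in(W_i^D)^{(n)}\big\}.
\]
Fixing $X\rest u(n)$ determines $i$, if it exists, and the first
$\lceil n/2\rceil$ bits of~$X_R$. The other bits of $X_R$ remain uniformly
distributed. Hence $\leb H_n\le2^{\lceil n/2\rceil}2^{-n}$, and $\seq{H_n}$ is
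a Solovay test relative to~$D$. So $\Omega$ lies in only finitely many~$H_n$.
But $\Omega\in H_n$ if and only if $\Omega_R\in G_n$.
\end{proof}

The second lemma covers classes (2) and~(4). For $D=\emptyset$ it is due to
Nies \cite[Section~4]{Nies:below}. We obtain both sets from one construction,
which combines forcing the jump~\cite{JS} with coding in the style of
Ku\v cera~\cite{Kucera}.

\begin{lemma}\label{lem:jump}
Let $D$ be superlow. Every $D$-test $\seq{G_n}$ is passed by a superlow
ML-random set, and by a superhigh ML-random set.
\end{lemma}

\begin{proof}
Let $\seq{M_n}$ be a universal ML-test, and let
$H_n=M_{4n+2}\cup G_{4n+3}\cup\dots\cup G_{4n+6}$. Then
$\leb H_n\le16^{-n}/2$. A set outside all the $H_n$ is ML-random and
passes~$\seq{G_n}$.

We define $\Pi^0_1(D)$ classes $P_\tau$ with $\leb P_\tau\ge16^{-|\tau|}$ for
all binary strings~$\tau$, starting from the whole space. Given $P_\tau$, let
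$n=|\tau|$, $\delta=16^{-n}$ and $P=P_\tau\setminus H_n$. So
$\leb P\ge\delta/2$.
\begin{enumerate}
\item Ask whether $\{Z\in P:n\notin Z'\}$ has measure less than~$\delta/4$. If
not, let $Q$ be this class and let $j_\tau=0$. If so, use $D$ to find an $s$
with $\leb\{Z\in P:n\notin Z'_s\}<\delta/4$, and let $Q=\{Z\in P:n\in Z'_s\}$
and $j_\tau=1$. In both cases $\leb Q\ge\delta/4$, and $Z'(n)=j_\tau$ for all
$Z\in Q$.
\item List the cylinders of measure $\delta/16$ from left to right. With at
most $16^{n+1}$ questions, find the shortest initial part of this list whose
union $C_\tau$ satisfies $\leb(Q\cap C_\tau)\ge\delta/16$. By minimality,
$\leb(Q\cap C_\tau)<\delta/8$. Let $P_{\tau0}=Q\cap C_\tau$ and
$P_{\tau1}=Q\setminus C_\tau$.
\end{enumerate}
All these questions are $\Sigma^0_1(D)$, and an index for $H_n$ can be found
with a computably bounded number of $\Sigma^0_1$ questions. The pair
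$(j_\tau,C_\tau)$ lies in a finite set computable from~$\tau$. By
Lemma~\ref{lem:queries}, the map $\tau\mapsto(j_\tau,C_\tau)$ is truth-table
reducible to~$\emptyset'$.

Given any set~$S$, choose $Y\in\bigcap_nP_{S\rest n}$ by compactness. Then $Y$
is outside all the~$H_n$. We have $Y'(n)=j_{S\rest n}$, and $S(n)=0$ if and
only if $Y\in C_{S\rest n}$. Therefore
\[
  Y'\ltt S\oplus\emptyset'
  \qquad\text{and}\qquad
  S\ltt Y\oplus\emptyset'\ltt Y'.
\]
Take $S=\emptyset$ for a superlow~$Y$, and $S=\emptyset''$ for a superhigh one.
\end{proof}

Now let $A$ and $B$ be $K$-trivial, and assume (b) for one of the five
classes~$\mathcal C$. By (F1) and Proposition~\ref{prop:narrow-sjt}, it is
enough to show that $A$ is narrow over~$B$. We use a test modelled on the one
in \cite[Thm.~3.2]{Nies:below}.

Let $D=A\oplus B$, which is $K$-trivial, and let $f$ be $\omega$-c.a. Put
\[
  O_{e,\sigma}=\{Z:\sigma\preceq\Phi_e^{B\oplus Z}\}
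  \qquad\text{and}\qquad
  G_n=\bigcup_{e\le n}O_{e,A\rest f(n)}^{(2n)}.
\]
The classes $O_{e,\sigma}$ are uniformly $\Sigma^0_1(B)$. A $\Sigma^0_1(D)$
index for $G_n$ is computable from $n$ and $f(n)$, and
$\leb G_n\le(n+1)4^{-n}\le2^{-n}$. So $\seq{G_n}$ is a $D$-test. By (F1) and
Lemmas~\ref{lem:omega} and~\ref{lem:jump}, some ML-random $Y\in\mathcal C$
passes it. By~(b), $A=\Phi_e^{B\oplus Y}$ for some~$e$. Consider the uniformly
$B$-c.e.\ trees
\[
  T_n=\{\sigma:\leb O_{e,\sigma}>4^{-n}\}.
\]
Incomparable strings $\sigma$ give disjoint classes $O_{e,\sigma}$, so $T_n$
has width at most~$4^n$. For almost all~$n$, the set $Y$ lies in
$O_{e,A\rest f(n)}$ but not in its truncation $O_{e,A\rest f(n)}^{(2n)}$, and
so $A\rest f(n)\in T_n$. By Remark~\ref{rem:slack}, $A$ is narrow over~$B$.
Theorem~\ref{thm:random} is proved.

\section{Concluding remarks and an open question}

The proof of Proposition~\ref{prop:narrow-cost} applies to any $B$-computable
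cost function for which some $\omega$-c.a.\ function satisfies~(i). Combined
with known results on $K$-triviality, this answers \cite[Question~4.3]{GNT}.

\begin{corollary}
If $B$ is jump-traceable and $A_0,A_1\SJR B$, then $A_0\oplus A_1\SJR B$.
\end{corollary}

\begin{proof}
As $B$ is jump-traceable, so is every set whose jump function has a computably
bounded $B$-c.e.\ trace \cite[8.4.14]{Nies:book}. Thus $A_0$ and $A_1$ are
jump-traceable, and are narrow over~$B$ by Proposition~\ref{prop:sjt-narrow}.

Let $X=A_0\oplus A_1$. Given trees $T^0_n$ and $T^1_n$ for $A_0$ and~$A_1$,
form the tree of prefixes of the strings $\sigma_0\oplus\sigma_1$, where
$\sigma_j\in T^j_n$ and $|\sigma_0|=|\sigma_1|$. Each $T_n^j$ is a union of
$2^n$ chains, so the new tree is a union of $4^n$ chains. By
Remark~\ref{rem:slack}, $X$ is narrow over~$B$. By
Proposition~\ref{prop:narrow-sjt}, it remains to show that $X$ is
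jump-traceable.

Let $\cost(x,s)=\max\{0,\Omega^B_s-\Omega^B_x\}$, where $\Omega^B$ is the
halting probability relative to~$B$. Lemma~\ref{lem:dom}, applied to
$\psi(n,i)=\min\{s:\Omega_s^B\ge i4^{-n}\}$ for $i<4^n$, gives an
$\omega$-c.a.\ function satisfying~(i). Hence $A_0,A_1\models_B\cost$. We now
use, relative to~$B$, the facts that a set obeying the cost function
$\Omega_s-\Omega_x$ is $K$-trivial \cite[Thm.~4.3]{Nies:calculus}, and that the
$K$-trivial sets are closed under join and low for~$K$ \cite{DHNS,Nies:AM}.
They give $K^B(y)\le K^{X\oplus B}(y)+O(1)$. So for some constant~$d$, the sets
$\{y:K^B(y)\le n+d\}$ form a $2^{n+d}$-bounded $B$-c.e.\ trace for~$J^X$. Thus
$X$ is jump-traceable.
\end{proof}

Our method depends on bounding $J^B$ by an $\omega$-c.a.\ function, which is
impossible for $B=\emptyset'$. It therefore does not settle the following.

\begin{question}
Is $\{A:A\SJR B\}$ closed under join for every set~$B$?
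\end{question}

\end{document}
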